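\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\leT}{\le_T}
\newcommand{\sub}{\subseteq}
\newcommand{\Cantor}{{}^\omega 2}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\imp}[2]{\smallskip\noindent(#1) $\Rightarrow$ (#2):}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}

\title{Engulfing properties of oracles via index sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the meager engulfing oracles and the Kurtz
engulfing oracles are exactly the high ones, including all the intermediate
characterizations of Brendle, Brooke-Taylor, Ng and Nies. The hard direction
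of both results follows from one application of the Baire category theorem
and a count of quantifiers. We then give short proofs of the
characterizations of Schnorr--Kurtz engulfing and weakly meager engulfing
oracles.
\end{abstract}

\section{Introduction}

A theorem that passes from one subject to another usually brings its proof
along. The new subject may nevertheless offer a shorter one. Computability
theory has inherited many arguments from the theory of cardinal
characteristics, but it also has a resource of its own: its objects have
indices, and sets of indices can be classified.

Consider an oracle $A$ that computes a meager set including all effectively
meager sets. Rupprecht \cite{Rup} showed that this happens exactly when $A$
is \emph{high}, that is, $\emptyset''\leT A'$. Brendle, Brooke-Taylor, Ng and
Nies \cite{BBNN} refined his theorem and established its counterpart for
closed null sets. In each case they obtain highness as set theory suggests.
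They extract a function from the given small set, suppose that it fails to
dominate some computable function, and construct a small $\Pi^0_1$ class
together with a member that escapes. A theorem of Martin \cite{Martin} then
turns domination into highness.

We go to highness directly. For $R\sub\omega$, let $P_R$ be the class of
sets disjoint from $R$. It is open when $R$ is finite and nowhere dense when
$R$ is infinite. A meager set that includes $P_R$ for all infinite computable
$R$ can therefore tell infinite computable sets from finite ones. By the
Baire category theorem, it does so by a $\Sigma^0_2(A)$ formula. This says
that $A$ is high.

The paper \cite{BBNN} does not designate one main theorem. We take its main
result to be the characterization of highness, given there as two theorems in
Sections~4.1 and~5.1, and prove both together in Theorem~\ref{thm:main}.
Section~\ref{s:other} treats the other two theorems that have long proofs in
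that paper. No result of \cite{BBNN} is assumed. Beyond elementary facts, we
use only the Baire category theorem, Post's theorem, and the
$\Pi^0_2$-completeness of the index set of the infinite c.e.\ sets.

\section{Cardinal characteristics and the earlier proofs}\label{s:earlier}

This section serves for attribution and comparison only. Let $\calM$ and
$\calN$ be the meager and null ideals, and let $\calE$ be the $\sigma$-ideal
generated by the closed null sets.

The hard directions of Theorem~\ref{thm:main} correspond to Miller's
inequalities $\add(\calM)\le\mathfrak b$ and $\add(\calE)\le\mathfrak b$
\cite{Miller}. As in our proof, these have a common strengthening, in which
closed null sets are covered by a meager set; see Ref.~\cite{BS},
Theorem~1.1. The simplest earlier route we know is the one for
$\add(\calM)\le\mathfrak b$ in Section~3 of Blass \cite{Blass}. Read
effectively, it has four steps:
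\begin{enumerate}
\item put the meager set into Talagrand's normal form, given by a real and an
interval partition;
\item characterize inclusion between sets in normal form, by constructing a
real that witnesses non-inclusion;
\item turn the partition into a dominating function;
\item deduce highness from domination by Martin's theorem.
\end{enumerate}
Lemma~\ref{lem:baire} replaces all four. Its count of quantifiers is of the
classical kind that proves step~4 alone. What is new, to our knowledge, is to
apply that count to the meager set itself.

Greenberg, Kuyper and Turetsky \cite{GKT} have developed a general framework
for reading set-theoretic reductions effectively. For that paper and for
Rupprecht's thesis we rely on the accounts in Refs.~\cite{McD}
and~\cite{BBNN}. Our comparisons are with the proofs in
Refs.~\cite{BS,Blass,BBNN}.

\section{The corresponding highness properties}

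We identify subsets of $\omega$ with points of Cantor space $\Cantor$. The
cylinder of a string $\sigma$ is $[\sigma]$, and $\lambda$ is the uniform
measure. Finite sets of strings, and hence clopen sets, are given by
canonical indices.

\subsection{Small sets and engulfing}

A set is \emph{$A$-effectively meager} if it is included in $\bigcup_i F_i$
for some nowhere dense, uniformly $\Pi^0_1(A)$ classes $F_i$. By compactness,
for any uniformly $\Pi^0_1(A)$ classes $F_i$,
\begin{equation}\label{eq:compact}
\text{the relation }[\tau]\cap F_i=\emptyset\text{ is $\Sigma^0_1(A)$ in
$\tau$ and $i$.}
\end{equation}

A \emph{Kurtz test relative to $A$} is an $A$-computable sequence of clopen
sets $G_m$ with $\lambda G_m\le 2^{-m}$. A \emph{Schnorr test relative to
$A$} is a uniformly $\Sigma^0_1(A)$ sequence of open sets $V_m$ with
$\lambda V_m\le 2^{-m}$, whose measures are uniformly $A$-computable. When no
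oracle is mentioned, it is $\emptyset$. The intersection of a Kurtz test is a
\emph{Kurtz null set}.

Following Ref.~\cite{BBNN}, we call $A$
\begin{itemize}
\item \emph{meager engulfing} if some $A$-effectively meager set includes
every effectively meager set;
\item \emph{weakly meager engulfing} if some $A$-effectively meager set
contains every computable real;
\item \emph{Kurtz engulfing} if there are Kurtz tests $(G^i_m)_{m\in\omega}$
relative to $A$, uniformly in $i$, such that every Kurtz null set is included
in $\bigcap_m G^i_m$ for some $i$;
\item \emph{Schnorr--Kurtz engulfing} if the intersection of some Schnorr
test relative to $A$ includes every Kurtz null set.
\end{itemize}

For $R\sub\omega$ put
\[ P_R=\{X\in\Cantor : X\cap R=\emptyset\}. \]
These nonempty closed classes occur in the proof of Miller's inequality
$\add(\calE,\calN)\le\mathfrak d$; see Ref.~\cite{BS}, Section~2. If $R$ is
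finite, then $P_R$ is open. If $R$ is infinite and computable, then $P_R$ is
Kurtz null: the $m$th set of the test consists of the reals that omit the
first $m$ elements of $R$. In particular, it is then a nowhere dense
$\Pi^0_1$ class.

\subsection{Highness and index sets}\label{ss:high}

Let $R_e$ be the set of stages at which a new number enters the c.e.\ set
$W_e$. The sets $R_e$ are uniformly computable, and
\[ \Inf=\{e: R_e\text{ is infinite}\}=\{e: W_e\text{ is infinite}\} \]
is many-one complete for $\Pi^0_2$, so $\Inf\equiv_T\emptyset''$. By Post's
theorem, a set is computable in $A'$ iff it is both $\Sigma^0_2(A)$ and
$\Pi^0_2(A)$. (See Ref.~\cite{Soare} for both facts.) Hence
\begin{equation}\label{eq:high}
A\text{ is high}\iff\Inf\text{ is }\Sigma^0_2(A)
\iff\text{every $\Pi^0_2$ set is }\Sigma^0_2(A).
\end{equation}

We also recall one half of Martin's theorem \cite{Martin}, with its usual
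proof. A high $A$ computes a \emph{dominant} function $d$, that is, one that
exceeds each computable function almost everywhere. Indeed, by
\eqref{eq:high} there is a $\Pi^0_1(A)$ relation $T$ such that $\varphi_e$ is
total iff $\exists k\,T(e,k)$. For each pair $e,k\le m$, wait until
$\varphi_e(m)$ converges or $T(e,k)$ is refuted, and let $d(m)$ exceed all
the values seen. If $T(e,k)$ holds, then $d(m)>\varphi_e(m)$ for all
$m\ge e,k$.

\section{Engulfing and highness}

The first lemma contains the hard direction for both meager sets and Kurtz
null sets.

\begin{lemma}\label{lem:baire}
If an $A$-effectively meager set includes $P_R$ for every infinite computable
$R$, then $A$ is high.
\end{lemma}

\begin{proof}
Let the set be covered by nowhere dense, uniformly $\Pi^0_1(A)$ classes
$F_i$. We claim that
\begin{equation}\label{eq:key}
R_e\text{ is infinite}\iff
\exists i\,\exists\sigma\;
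\bigl(\,\emptyset\ne[\sigma]\cap P_{R_e}\sub F_i\,\bigr).
\end{equation}
If $R_e$ is infinite, the closed sets $F_i$ cover the nonempty compact space
$P_{R_e}$. By the Baire category theorem, one of them has nonempty interior
in that space. If $R_e$ is finite, then $[\sigma]\cap P_{R_e}$ is open in
$\Cantor$, so it lies in a nowhere dense set only if it is empty. This proves
\eqref{eq:key}.

Whether a cylinder $[\tau]$ meets $P_{R_e}$ is decidable: it does iff $\tau$
has no $1$ at a position in $R_e$. Since $F_i$ is closed, the inclusion in
\eqref{eq:key} fails iff, for some $\tau\succeq\sigma$, the cylinder $[\tau]$
meets $P_{R_e}$ and misses $F_i$. By \eqref{eq:compact} this is a
$\Sigma^0_1(A)$ condition. So \eqref{eq:key} is a $\Sigma^0_2(A)$ definition
of $\Inf$, and $A$ is high.
\end{proof}

For the converse we collect Kurtz tests under a time bound, in the standard
way.

\begin{lemma}\label{lem:collect}
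For every function $d\leT A$ there is a Kurtz test $(G_m)$ relative to $A$
with the following property. For each Kurtz test $(L_m)$ there is a
computable function $t$ such that, for almost all $m$,
\[ t(m)\le d(m)\ \Longrightarrow\ L_{2m}\cup L_{2m+1}\sub G_m. \]
\end{lemma}

\begin{proof}
Read the outputs of $\varphi_e$ as clopen sets. Let $G_m$ be the union of
those $\varphi_e(j)$, with $e<m$ and $j\in\{2m,2m+1\}$, that converge within
$d(m)$ steps and have measure at most $2^{-j}$. Then
$\lambda G_m\le 2m\cdot4^{-m}\le 2^{-m}$. If $\varphi_e$ computes $(L_m)$,
let $t(m)$ be the larger of its running times on $2m$ and $2m+1$. The
implication holds for all $m>e$.
\end{proof}

The equivalence of (i) and (iii) below is due to Rupprecht (Ref.~\cite{Rup},
Corollary~V.46). The other conditions are those of Ref.~\cite{BBNN}.

\begin{theorem}\label{thm:main}
For every oracle $A$, conditions \textup{(i)--(vi)} are equivalent.
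\begin{itemize}
\item[(i)] $A$ is high.
\item[(ii)] Some sequence of nowhere dense, uniformly $\Pi^0_1(A)$ classes
has every nowhere dense $\Pi^0_1$ class among its terms.
\item[(iii)] $A$ is meager engulfing.
\item[(iv)] For some Kurtz test $(G_m)$ relative to $A$, every Kurtz test
$(L_m)$ satisfies $L_{2m}\cup L_{2m+1}\sub G_m$ for almost all $m$.
\item[(v)] For some Kurtz test $(G_m)$ relative to $A$, every Kurtz test
$(L_m)$ satisfies $\bigcap_{m\ge m_0}L_m\sub\bigcap_{m\ge m_0}G_m$ for some
$m_0$.
\item[(vi)] $A$ is Kurtz engulfing.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Let $(C_e)$ be the standard list of $\Pi^0_1$
classes. The class $C_e$ is nowhere dense iff
$\forall\sigma\,\exists\tau\succeq\sigma\,([\tau]\cap C_e=\emptyset)$. This
is a $\Pi^0_2$ condition, so by \eqref{eq:high} it can be written as
$\exists k\,Q(e,k)$ with $Q$ in $\Pi^0_1(A)$. The classes
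$\{X: X\in C_e\wedge Q(e,k)\}$, indexed by pairs $(e,k)$, are as required.

\imp{ii}{iii} Take the union of the sequence.

\imp{iii}{i} For infinite computable $R$, the class $P_R$ is effectively
meager. Apply Lemma~\ref{lem:baire}.

\imp{i}{iv} Apply Lemma~\ref{lem:collect} to a dominant $d\leT A$.

\imp{iv}{v} Choose $m_0$ such that $L_{2m}\sub G_m$ for all $m\ge m_0$.

\imp{v}{vi} Put $G^i_m=G_{i+m}$.

\imp{vi}{i} The classes $\bigcap_m G^i_m$ are uniformly $\Pi^0_1(A)$. Being
closed and null, they are nowhere dense. Their union includes $P_R$ for every
infinite computable $R$, so Lemma~\ref{lem:baire} applies again.
\end{proof}

\section{Other engulfing properties}\label{s:other}

\subsection{Schnorr--Kurtz engulfing}

An oracle has \emph{hyperimmune degree} if it computes a function that no
computable function dominates. The next theorem is from Section~5.1 of
Ref.~\cite{BBNN}, where its hard direction is proved by a recursion with
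three invariants. We use the classes $P_R$ and the rate $4^{-m}$ from the
proof of Miller's inequality in Section~2 of Ref.~\cite{BS}. That proof
builds a point of $P_R$ by backward induction. A union bound makes both
constructions unnecessary.

\begin{theorem}\label{thm:SK}
An oracle $A$ has hyperimmune degree iff it is Schnorr--Kurtz engulfing.
\end{theorem}

\begin{proof}
($\Rightarrow$): Apply Lemma~\ref{lem:collect} to a function $d\leT A$ that
no computable function dominates. Each Kurtz null set is then included in
infinitely many $G_m$, and so in every $V_k=\bigcup_{m>k}G_m$. We have
$\lambda V_k\le2^{-k}$, and the terms with $m>n$ contribute at most $2^{-n}$
to this measure. Thus $(V_k)$ is a Schnorr test relative to $A$.

\smallskip\noindent
($\Leftarrow$): Suppose that $A$ does not have hyperimmune degree, and let
$(V_k)$ be a Schnorr test relative to $A$. We find an infinite computable $R$
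such that $P_R$ is not included in $U=V_2$.

Since $\lambda U\le1/4$ and $A$ computes $\lambda U$, we can speed up the
enumeration of $U$ to an $A$-computable sequence of clopen sets
$\emptyset=U_0\sub U_1\sub\cdots$ with union $U$ and
$\lambda(U\setminus U_m)\le4^{-m-1}$. Let $E_m=U_{m+1}\setminus U_m$. Take
$f\leT A$ such that membership in $E_m$ depends only on the first $f(m)$
bits. There is a strictly increasing computable $r$ with $r(m)\ge f(m)$ for
all $m$. Let $R$ be its range, and define $\pi\colon\Cantor\to P_R$ by
$\pi(X)=X\setminus R$.

The set $R$ has at most $m$ elements below $f(m)$, so $\pi$ is at most
$2^m$-to-one on strings of length $f(m)$. Therefore
\[ \lambda(\pi^{-1}U)\le\sum_m 2^m\,\lambda E_m\le\sum_m2^{-m-2}=\tfrac12 . \]
Hence some $\pi(X)$ lies in $P_R\setminus U$.
\end{proof}

\subsection{Weakly meager engulfing}

The last theorem is Rupprecht's (Ref.~\cite{Rup}, Corollary~VI.12), and is
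reproved in Section~4.1 of Ref.~\cite{BBNN}. It corresponds to
Bartoszy\'nski's characterization of $\non(\calM)$ \cite{Bart}. We keep his
plan of first bounding lengths and then guessing, and his pigeonhole
argument. We process the guesses by least index first, as in Kurtz's
construction of a weakly $1$-generic real \cite{Kurtz}. As a result, the
guesses need not be well formed or have disjoint supports.

\begin{theorem}\label{thm:WME}
An oracle $A$ computes a function that differs almost everywhere from each
computable function iff $A$ is weakly meager engulfing.
\end{theorem}

\begin{proof}
($\Rightarrow$): Let $f\leT A$ be such a function. Let $F_m$ consist of the
reals $X$ that extend $(X{\restriction}n)\,0^{f(n)}1$ for no $n\ge m$. These
classes are nowhere dense and uniformly $\Pi^0_1(A)$, and their union
contains all finite sets. If $X$ is infinite and computable, then $f$ differs
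almost everywhere from $n\mapsto\min\{i:n+i\in X\}$, so $X$ also lies in some
$F_m$.

\smallskip\noindent
($\Leftarrow$): Suppose that every $f\leT A$ agrees infinitely often with
some computable function. Then $A$ computes no dominant function, so it is
not high. Let $F_0,F_1,\dots$ be nowhere dense and uniformly $\Pi^0_1(A)$.
Taking finite unions, we may assume $F_0\sub F_1\sub\cdots$. We find a
computable real outside their union.

\emph{Lengths.} By \eqref{eq:compact}, $A$ computes a function $\ell$ with
$\ell(a)>a$ such that each string of length $a$ has an extension of length
$\ell(a)$ whose cylinder misses $F_a$. The set
\[ \{e: R_e\text{ meets }[a,\ell(a))\text{ for almost all }a\} \]
is $\Sigma^0_2(A)$ and included in $\Inf$. By \eqref{eq:high} the inclusion
is proper. So some infinite computable $R$ misses $[a,\ell(a))$ for
infinitely many $a$. Let $0=r_0<r_1<\cdots$ enumerate $R\cup\{0\}$. For
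infinitely many $n$ there is then an $a$ with
$n\le r_n\le a<\ell(a)\le r_{n+1}$. For these $n$, each string of length
$r_n$ has an extension of length $r_{n+1}$ whose cylinder misses $F_n$.

\emph{Guesses.} Given $k$, the oracle can therefore search for a finite set
$D_k$ of strings, with cylinders missing $F_k$, such that for at least $k+1$
numbers $n\ge k$,
\begin{equation}\label{eq:offer}
\text{each string of length $r_n$ has an extension of length $r_{n+1}$ in
$D_k$.}
\end{equation}
By hypothesis, some computable sequence $(H_k)$ of finite sets of strings
satisfies $H_k=D_k$ for infinitely many $k$.

\emph{Construction of $X$.} At stage $n$ we have $X{\restriction}r_n$. Find
the least $k\le n$ that has not yet acted and for which $H_k$ contains an
extension of $X{\restriction}r_n$ of length $r_{n+1}$. Let
$X{\restriction}r_{n+1}$ be the leftmost such extension, and say that $k$
\emph{acts}. If there is no such $k$, extend by zeros. This defines a
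computable real $X$.

If $H_k=D_k$, then $k$ acts. Otherwise some $j<k$ would act at each of the
$k+1$ stages in \eqref{eq:offer}, although each $j$ acts at most once. Thus
$X\notin F_k$ for infinitely many $k$, and hence for all $k$.
\end{proof}

\subsection{Final comments}

Lemma~\ref{lem:baire} uses only the sets $R_e$, which are primitive recursive
under the standard enumeration. So an $A$-effectively meager set witnesses
that $A$ is high as soon as it includes $P_R$ for every infinite primitive
recursive $R$.

The lemma depends on having one effective list that contains both finite and
infinite sets. Unlike the route in Section~\ref{s:earlier}, it does not also
prove an inequality between cardinal characteristics.

The remaining theorems of Ref.~\cite{BBNN}, on PA degrees and on the analog
of the Specker--Eda number, already have short proofs there, and we have not
revisited them.

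\end{document}
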